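# Choice spanning trees beyond the complete graph: universality and a phase transition at degree $n^{1/(k+1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Archer and Shalev found the scaling limits of the $k$-choice Aldous–Broder spanning trees of the complete graph, and asked whether the same limits arise on other high-dimensional graphs. We show that the answer depends on the degree $d$. On quasi-random regular graphs with $n$ vertices, their limits appear exactly when $d\gg n^{1/(k+1)}$. For smaller degrees the limit is the Brownian continuum random tree, and in the critical window a one-parameter family of trees appears. Above the threshold we also obtain Gromov–Hausdorff convergence under a weak spectral gap assumption. Finally, we show that the hypercube is not in the Archer–Shalev universality class for the uniform rule.

## 1. Introduction

### The model

Fix $k\ge2$. Let $G$ be a connected simple $d$-regular graph on a set $V$ of $n$ vertices. The *$k$-choice walk* $(X_t)$ of [AS] starts at an arbitrary vertex. At each step it samples $k$ independent uniform neighbours, the *options*, and moves to the first unvisited option. If all options have been visited, it uses one of two rules.

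- **Uniform rule:** move to the first option.
- **Maximal rule:** move to the option whose first visit is the most recent, as in [AS, Section 5].

The first-entrance edges form a spanning tree $T$, rooted at $X_0$, with graph distance $d_T$. Let $v_1,\dots,v_n$ be the vertices in order of discovery. The *hitting measure* is uniform under the uniform rule. Under the maximal rule it gives $v_j$ mass $(j/n)^k-((j-1)/n)^k$.

The limit trees are built by stick-breaking. Let $f\neq0$ be a polynomial with nonnegative coefficients and $f(0)=0$. Put $g(x)=x$ for the uniform rule and $g=f$ for the maximal rule. Let $\mu_R$ be the probability measure on $[0,R]$ with distribution function $g/g(R)$. Let $y_1<y_2<\cdots$ be a Poisson process of intensity $f(y)\,dy$, and given this process let $z_i\sim\mu_{y_i}$ be independent. Start with $[0,y_1]$ and attach each $(y_i,y_{i+1}]$ by its left end to $z_i$.

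This defines a tree metric on $[0,\infty)$. Let $\mathcal T(f)$ be the completion, rooted at $0$, with the measure $\mu=\lim_R\mu_R$. For the polynomials below, compactness and the existence of this limit in probability are part of our proof. Under either rule, $\mathcal T(x)$ is Aldous's Brownian continuum random tree (CRT) [A].

### Previous results

Archer and Shalev [AS, Theorem 1.1] treated the complete graph with loops. They proved that $T$, with metric $n^{-k/(k+1)}d_T$ and the hitting measure, converges to $\mathcal T(x^k)$ in the Gromov–Hausdorff–Prokhorov (GHP) topology. In their notation the limit is $\mathcal T_{k,k-1}$ for the maximal rule. For the uniform rule it is $\mathcal T_{k,0}$, an aggregation tree of Curien and Haas [CH]. They asked [AS, Question 7.3] whether this extends to high-dimensional graphs, mentioning tori, the hypercube and expanders.

For $k=1$ the tree is the uniform spanning tree, and universality of the CRT is known [PR, ANS, AS2]; see also [ABW]. For $k\ge2$ the walk interacts with its entire past, and I know of no earlier scaling limit on any graph other than the complete graph.

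### New results

Let $P$ be the transition matrix of simple random walk (SRW) on $G$. Let $\lambda$ be the norm of $P$ on functions of mean zero. When $\lambda<1$, put
$$\ell=\Big\lceil \frac{\log n}{1-\lambda}\Big\rceil,\qquad t_{\rm mix}=\min\{t\ge1:\ |nP^t(x,y)-1|\le\tfrac12\text{ for all }x,y\}.$$
Let $\psi(z)=z(z+1)^{k-1}$ for the uniform rule and $\psi(z)=z^k$ for the maximal rule. Define $a_j$ and $\phi$ by
$$\psi(z)=\sum_{j=1}^k a_j\,z(z-1)\cdots(z-j+1),\qquad \phi(u)=\mathbb E\,\psi(\mathrm{Poisson}(u))=\sum_{j=1}^ka_ju^j .$$
The $a_j$ are positive integers and $a_k=1$. Also $a_1=2^{k-1}$ for the uniform rule and $a_1=1$ for the maximal rule.

In the next two theorems $K$ is a sufficiently large constant depending only on $k$. Limits are in distribution, along any sequence of graphs with $n\to\infty$.

**Theorem 1.** *Suppose that $\lambda\le(\log n)^{-K}$ and $dn^{-1/(k+1)}\to\alpha\in[0,\infty]$. Use either rule, and give $T$ either the uniform or the hitting measure. In the rooted GHP topology:*

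1. *If $\alpha=\infty$, then $n^{-k/(k+1)}T\to\mathcal T(x^k)$.*
2. *If $0<\alpha<\infty$, then $n^{-k/(k+1)}T\to\mathcal T(f_\alpha)$, where $f_\alpha(x)=\alpha^{-k}\phi(\alpha x)$.*
3. *If $\alpha=0$, then $\big(a_1/(nd^{k-1})\big)^{1/2}\,T$ converges to the Brownian CRT.*

*The limit laws for $\alpha\in(0,\infty]$ are pairwise distinct. Hence, among graphs with $\lambda\le(\log n)^{-K}$, the convergence in (1) holds if and only if $d/n^{1/(k+1)}\to\infty$.*

For example, when $k=2$ we have $f_\alpha=x^2+2x/\alpha$ for the uniform rule and $f_\alpha=x^2+x/\alpha$ for the maximal rule. Random $d$-regular graphs with $d\le n/2$ have $\lambda=O(d^{-1/2})$ with high probability [CGJ, TY]. The theorem therefore covers them for all $(\log n)^{2K+1}\le d\le n/2$.

**Theorem 2.** *Suppose that $d\ge \ell^Kn^{1/(k+1)}$ for the uniform rule, or $d\ge\ell^{Kt_{\rm mix}}n^{1/(k+1)}$ for the maximal rule. Then $n^{-k/(k+1)}T\to\mathcal T(x^k)$ in the rooted Gromov–Hausdorff topology.*

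For both rules this covers graphs with $d/n$ and $1-\lambda$ bounded below. For the uniform rule and any fixed $\theta\in(\frac1{k+1},1)$, it also covers:

- all graphs with $d\ge n^\theta$ and $1-\lambda$ bounded below;
- the spread-out torus $\mathbb Z_M^D$ of range $M^\theta$, in every sufficiently large fixed dimension $D$.

When $d\ge\ell^Kn^{1/(k+1)}$, the proofs of both theorems allow loops. The convergence theorem of [AS] is thus the case $\lambda=0$ of Theorem 1.

**Theorem 3.** *On the hypercube with $n=2^d$ vertices, under the uniform rule, with high probability*
$$n^{1/2-o(1)}\le\operatorname{diam}T\le n^{1-1/k+o(1)}.$$
*In particular, $n^{-k/(k+1)}T$ converges to a point. For $k=2$ the diameter is $n^{1/2+o(1)}$.*

We do not settle the nearest-neighbour torus of fixed dimension, and we do not treat the Wilson version of the model.

**Method.** Let $L$ be the distance scale. We prove that the tree built in time $O(L)$ converges (Sections 3 and 4). We then prove that the rest of the walk changes neither the metric (Section 5) nor the mass (Section 6). This outline, with its dyadic time scales, follows [A] and [AS]. Separating short loops from long ones at the mixing time follows [PR]. The main work is to compute the rate of long loops and to control the self-interacting walk up to its cover time.

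## 2. Notation and local mixing

Let $\mathcal F_t$ be the filtration of the walk, $\Gamma(x)$ the neighbourhood of $x$, and $\sigma(v)$ the time of the first visit to $v$. Put
$$A_t=\{X_0,\dots,X_t\},\quad N_t=|A_t|,\quad Z_t(x)=|\Gamma(x)\cap A_t|,\quad p_t=Z_t(X_t)/d .$$
Time $t$ is *new* if $\sigma(X_t)=t$, and *blocked* otherwise. Given $\mathcal F_t$, time $t+1$ is blocked with probability $p_t^k$. For both rules,
$$\mathbb P(X_{t+1}=y\mid\mathcal F_t)\ \begin{cases}\le(1+(k-1)p_t)P(X_t,y)\le kP(X_t,y)&\text{for all }y,\\ \ge P(X_t,y)&\text{if }y\notin A_t,\\ \le kp_t^{k-1}P(X_t,y)&\text{if }y\in A_t.\end{cases}\tag{2.1}$$
Write $\langle F\rangle=n^{-1}\sum_xF(x)$ and $\|F\|_2=\langle F^2\rangle^{1/2}$.

An event is *negligible* if its probability is $n^{-\omega(1)}$. Its complement holds *with overwhelming probability* (w.o.p.). Our estimates involve polynomially many polynomially bounded variables. Negligible events can therefore be ignored in expectations and, by Markov's inequality, in conditional expectations. We do so without further comment, and we omit immaterial rounding.

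Sections 2–7 treat Theorems 1 and 2 together. Constants $c,C$ may depend on $k,K,\alpha$, but the exponent in $\ell^{O(1)}$ depends only on $k$. In both theorems $d\ge\ell^K$ for large $n$. In Theorem 1 this follows from $\ell\le2\log n$ and $n/d=\operatorname{tr}P^2\le1+n\lambda^2$.

Let $L=n^{k/(k+1)}$, except in Theorem 1(3), where $L=(nd^{k-1}/a_1)^{1/2}$. Then $\sqrt n\le L\le n^{k/(k+1)}$ for large $n$. Put
$$u_t=dt/n,\qquad\beta(t)=d^{-k}\phi(u_t)\asymp d^{-k}u_t(1+u_t)^{k-1}.$$
The polynomial $L\beta(Lx)$ converges coefficientwise to the polynomial $f$ of the claimed limit, and
$$x\le L\beta(Lx)\le Cx^k\qquad(x\ge1).\tag{2.2}$$
Indeed, the coefficient of $x^j$ is $a_j(dn^{-1/(k+1)})^{j-k}$ for the first choice of $L$. For the second it is $(a_j/a_1)u_L^{j-1}$, and $u_L\to0$.

Let $\tau$ be the least positive integer with $\lambda^\tau\le n^{-2}$. Then $t_{\rm mix}\le\tau\le2\ell$, and $|P^t(x,y)-1/n|\le n^{-2}$ for $t\ge\tau$. Set
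$$r=2\tau+1,\quad\rho=\ell^{-6},\quad\varepsilon=\ell^{-5},\quad m_*=\rho n,\quad\mathcal G_t=\{\max_xZ_t(x)\le5\rho d\}.$$
Note that $L=o(m_*)$.

**Lemma 4.** *(a) On $\mathcal G_s$, the conditional probability of any trajectory of at most $r$ steps from $X_s$ is at most $1+C\varepsilon$ times its SRW probability. In particular, $\mathbb P(X_{s+2\tau}=y\mid\mathcal F_s)\le(1+C\varepsilon)/n$. Moreover, for $y\notin A_s$,*
$$\mathbb P(X_{s+2\tau}=y,\text{ and }s+1,\dots,s+2\tau\text{ are new}\mid\mathcal F_s)\ge(1-C\varepsilon)/n .$$

*(b) W.o.p., for all $t\le4m_*$ and all $x$, the event $\mathcal G_t$ holds and*
$$Z_t(x)=(1+O(\varepsilon))u_t+O(\ell^9),\qquad N_t=(1+O(\varepsilon))t+O(\ell^9).$$
*In particular, each such time has conditional probability at most $\rho$ of being blocked.*

*Proof.* (a) During the next $r$ steps we have $p_t\le6\rho$, so (2.1) gives the upper bound.

By (2.1), the walk follows any self-avoiding path outside $A_s$ with at least its SRW probability. Let $Y$ be SRW from $X_s$. For $0<i<2\tau$, one of $i$ and $2\tau-i$ is at least $\tau$. Using the symmetry of $P$, this gives
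$$\mathbb P(Y_i\in A_s,\,Y_{2\tau}=y)\le10\rho/n .$$
Similarly, for $1\le i<j\le2\tau$,
$$\mathbb P(Y_i=Y_j,\,Y_{2\tau}=y)\le\max_zP^{j-i}(z,z)\,P^{2\tau-j+i}(X_s,y)\le2/(nd).$$
Subtracting all these terms from $P^{2\tau}(X_s,y)$ gives the lower bound.

(b) For $s\ge2\tau$, let $\xi_s$ be the indicator that $\mathcal G_{s-2\tau}$ holds, $s$ is new and $X_s\in\Gamma(x)$. By (a), on $\mathcal G_{s-2\tau}$ we have $\mathbb E[\xi_s\mid\mathcal F_{s-2\tau}]=(1+O(\varepsilon))d/n$.

We use Freedman's inequality [F]: if adapted $[0,1]$-valued variables have conditional means summing to at most $M$, then their sum differs from the sum of these means by more than $z$ with probability at most $2e^{-z^2/(2M+2z)}$. Apply it to each residue class of $s\le t$ modulo $2\tau$, with $M=(t/\tau+2)d/n$ and $z=\rho M+\ell^8$. The failure probability is at most $2e^{-\ell^2/4}$.

Hence, w.o.p., the estimate for $Z_t$ holds whenever $\mathcal G_{t-1}$ does. That estimate implies $\mathcal G_t$, and induction on $t$ finishes the proof. For $N_t$, replace $\Gamma(x)$ by $V$. ∎

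## 3. The rate of long loops

Call $t$ a *jump* if $X_t\in A_{t-r}$, and let $J_t$ be the indicator of this event. A random set $S\subset V$ is *adapted* if $S\cap A_t$ is $\mathcal F_t$-measurable for every $t$.

Let $\gamma(j)=j$ for the uniform rule and $\gamma(j)=\beta(j)$ for the maximal rule. Define probability measures $\nu_j$ and measures $\Lambda_t$ by
$$\nu_j(\{v_1,\dots,v_i\})=\gamma(i)/\gamma(j)\quad(i\le j),\qquad \Lambda_t=\beta(N_t)\,\nu_{N_t}.$$

**Lemma 5.** *Let $L\le m\le4m_*$ and $r\le t\le m$. For every adapted set $S$ and every integer $0\le j\le8k(k+2)$,*
$$\mathbb E\,\big|\mathbb P(J_t=1,X_t\in S\mid\mathcal F_{t-r})-\Lambda_{t-r}(S)\big|\le C\varepsilon\beta(m),\tag{3.1}$$
$$\mathbb E\big[J_t\,Z_{t-1}(X_{t-1})^j\big]\le C\beta(m)(1+u_m)^j.\tag{3.2}$$

*Proof.* Put $s=t-r$ and $u=u_m$. Given $\mathcal F_{t-1}$, the probability of moving from $x=X_{t-1}$ to a visited neighbour $y$ is
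$$d^{-k}Z_{t-1}(x)^{k-1}\ \ \text{(uniform)},\qquad d^{-k}\big(Z_{\sigma(y)}(x)^k-(Z_{\sigma(y)}(x)-1)^k\big)\ \ \text{(maximal)}.\tag{3.3}$$

**Case 1: $u\ge\ell^{14}$.** Lemma 4(b) gives $Z_q(x)=dN_q/n+O(\varepsilon u)$ for all $q\le m$ and all $x$. Put $\omega_i=(N_s/n)^{k-1}$ for the uniform rule and $\omega_i=k(i/n)^{k-1}$ for the maximal rule.

For $y=v_i\in A_s$, both $d$ times (3.3) and $n\Lambda_s(\{y\})$ equal $\omega_i+O(\varepsilon(m/n)^{k-1})$. By Lemma 4(a) and $\mathcal G_s$,
$$\mathbb P(X_{t-1}\in\Gamma(y)\mid\mathcal F_s)=(1+O(\varepsilon))d/n.$$
Summing over the at most $m$ vertices of $S\cap A_s$ proves (3.1). Then (3.2) follows from $Z_{t-1}\le2u$.

**Case 2: $u<\ell^{14}$.** This cannot occur when $d\ge\ell^Kn^{1/(k+1)}$. So we are in the setting of Theorem 1, and there are no loops.

Write $\Theta$ for any quantity of size at most $\ell^{O(1)-K}$. Examples are $\lambda$, $1/d$, $1/m$ and $d/n=u/m$. All $Z_q(x)$ with $q\le m$ are at most $2\ell^{14}$. Since $\beta(m)\ge d^{-k}u$, errors of size $\Theta d^{-k}u$ are acceptable.

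*Step 1: recently visited neighbours.* Let $H=Z_{t-1}(X_{t-1})-Z_s(X_{t-1})$. We claim that
$$\mathbb E\big[Z_s(X_{t-1})\mathbf 1_{H\ge2}\mid\mathcal F_s\big]\le\Theta u.\tag{3.4}$$
If $H\ge2$, then $X_{t-1-i}\in\Gamma(X_{t-1})$ for some $2\le i<2\tau$. By Lemma 4(a), it suffices to estimate these events for SRW $Y$ from $X_s$.

The spectral theorem gives $P^{i+1}(x,x)\le1/n+\lambda^{i-1}P^2(x,x)$, and $P^2(x,x)=1/d$. So for $2\le i\le\tau$,
$$\mathbb P(Y_{2\tau}=x,\ Y_{2\tau-i}\in\Gamma(x))\le\tfrac2n\,dP^{i+1}(x,x)\le\tfrac2n(d/n+\lambda).$$
Summing against $Z_s(x)$ gives $\Theta u$, because $\langle Z_s\rangle\le u$. For $i>\tau$, the event $Y_{2\tau-i}\in\Gamma(Y_{2\tau})$ has probability at most $2d/n=2u/m$. This proves (3.4).

In an ordered tuple of vertices, *mark* the first entry under the uniform rule, and the last-discovered entry under the maximal rule. Let $U_i(x)$ count the ordered $i$-tuples of distinct elements of $\Gamma(x)\cap A_s$ whose marked entry is in $S$. Put $\Phi=d^{-k}\sum_{i=1}^ka_iU_i$.

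By (3.3) and the definition of the $a_i$, the conditional probability of a jump into $S$ equals $\Phi(X_{t-1})$ when $H=1$. It is nondecreasing in $H$. It is always at most
$$kd^{-k}Z_s(X_{t-1})\big(Z_s(X_{t-1})+H\big)^{k-1}.\tag{3.5}$$
If $s+1,\dots,t-1$ are new, then $H\ge1$. Also $\langle\Phi\mathbf 1_{A_s}\rangle\le(m/n)d^{-k}\ell^{O(1)}=\Theta d^{-k}u$. The two bounds of Lemma 4(a), together with (3.4), now give
$$\mathbb P(J_t=1,X_t\in S\mid\mathcal F_s)=(1+O(\varepsilon))\langle\Phi\rangle+O(\Theta d^{-k}u).\tag{3.6}$$

*Step 2: counting tuples.* Let $S_1,S_2,\dots$ be adapted sets. Consider the tuples $(y_1,\dots,y_i)\in S_1\times\dots\times S_i$ with $\sigma(y_1)<\dots<\sigma(y_i)\le q$. Let $W^i_q(x)$ count those contained in $\Gamma(x)$. Let $\overline W^i_q$ be $(d/n)^i$ times their total number. We claim that, for $q\le s$ and $i$ bounded in terms of $k$,
$$\mathbb E\big|\langle W^i_q\rangle-\overline W^i_q\big|\le\Theta u.\tag{3.7}$$

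For $i=1$ the two quantities are equal. Let $\xi_a$ be the indicator that $a$ is new and $X_a\in S_{i+1}$. Then
$$\langle W^{i+1}_q\rangle=\frac dn\sum_{a=1}^q\xi_a\,(PW^i_{a-1})(X_a),\qquad\overline W^{i+1}_q=\frac dn\sum_{a=1}^q\xi_a\overline W^i_{a-1}.$$
The terms with $a<2\tau$ contribute $\ell^{O(1)}d/n=\Theta u$. By induction on $i$, it therefore suffices to show that, for $a\ge2\tau$,
$$\mathbb E\big|(PW^i_{a-1})(X_a)-\langle W^i_{a-1}\rangle\big|\le\Theta .$$

Write $W^i_{a-1}=F+F'$ with $F=W^i_{a-2\tau}$. By Lemma 4(a),
$$\mathbb E|PF(X_a)-\langle F\rangle|\le2\,\mathbb E\|PF-\langle F\rangle\|_2\le\lambda\ell^{O(1)}.$$
The remainder satisfies $0\le F'\le\ell^{O(1)}\sum_{a-2\tau<b<a}\mathbf 1_{\Gamma(X_b)}$, so $\langle F'\rangle\le\Theta$. For each such $b$, Lemma 4(a) and the spectral bound of Step 1 give
$$\mathbb E[P(X_a,\Gamma(X_b))\mid\mathcal F_b]\le2dP^{a-b+2}(X_b,X_b)\le2(d/n+\lambda).$$
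Thus $\mathbb E\,PF'(X_a)\le\Theta$, and (3.7) follows.

*Step 3: conclusion.* Each $U_i$ is a sum of $i!$ counts of the form $W^i_s$. By (3.7), up to an $L^1$ error $\Theta u$, the average $\langle U_i\rangle$ is $(d/n)^i$ times the number of $i$-tuples of distinct elements of $A_s$ with marked entry in $S$. Allowing repeated entries changes this by at most $\Theta u$.

With repetitions allowed, the number of tuples is $|S\cap A_s|N_s^{i-1}$ for the uniform rule, and $\sum_{v_a\in S\cap A_s}(a^i-(a-1)^i)$ for the maximal rule. Multiplying by $d^{-k}a_i(d/n)^i$ and summing over $i$ gives exactly $\Lambda_s(S)$. With (3.6), this proves (3.1).

Taking every $S_i=V$ in (3.7) gives $\mathbb E\langle\binom{Z_s}i\rangle\le u^i+\Theta u$. By (3.4), (3.5) and Lemma 4(a), the left side of (3.2) is at most
$$Cd^{-k}\,\mathbb E\langle Z_s(Z_s+1)^{k-1+j}\rangle+\Theta d^{-k}u\le Cd^{-k}u(1+u)^{k-1+j}.$$
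This proves (3.2). ∎

## 4. The early tree

Hausdorff and Prokhorov distances in $T$, denoted $d_H$ and $d_P$, always refer to the metric $d_T/L$.

**Proposition 6.** *For fixed $R\ge1$, the space $(A_{RL},d_T/L,X_0,\nu_{N_{RL}})$ converges in the rooted GHP topology to the subtree $[0,R]$ of $\mathcal T(f)$ with measure $\mu_R$. For $R<R'$, the distances $d_H(A_{RL},A_{R'L})$ and $d_P(\nu_{N_{RL}},\nu_{N_{R'L}})$ converge in law to their continuum counterparts.*

*Proof.* Put $F(y,z)=f(y)g(y\wedge z)/g(y)$. This function is continuous, since $f/g$ is a polynomial. Apply (3.1) to $S=\{v:\sigma(v)\le zL\}$ and use Lemma 4(b). Uniformly for $r\le t\le RL$,
$$\mathbb E\big|\mathbb P(J_t=1,\ \sigma(X_t)\le zL\mid\mathcal F_{t-r})-L^{-1}F(t/L,z)\big|=o(1/L).$$

Divide time into blocks of length $\ell^2$. The expected number of jumps among the first $r$ times of a block is $O(r/L)$. The expected number of pairs of jumps in a block is $O(\rho\ell^4/L)$. Both are $o(\ell^2/L)$.

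Fix a finite partition of $[0,R]$ into intervals. Label each block by the interval containing $\sigma(X_t)/L$ for its first jump $t$, or by $\emptyset$ if it has no jump. Consider the block starting at time $yL$. In expected total variation, the law of its label given the past is within $o(\ell^2/L)$ of the deterministic law that gives $(z,z']$ probability $(\ell^2/L)(F(y,z')-F(y,z))$.

These errors sum to $o(1)$, so the labels can be coupled with independent labels with probability $1-o(1)$. By the Poisson limit theorem, the point process
$$\{(t/L,\sigma(X_t)/L):\ t\le RL,\ J_t=1\}$$
converges to $\{(y_i,z_i):y_i\le R\}$.

Define a tree $\widetilde T$ on the times $0,\dots,RL$ by joining $t$ to $\sigma(X_t)$ if $t$ is a jump, and to $t-1$ otherwise. This is the discrete stick-breaking tree of the point process above. In the limit there are almost surely finitely many points, with all coordinates distinct. Hence the shape and the rescaled segment lengths of $\widetilde T$ converge to those of the subtree $[0,R]$. By Lemma 4(b), the image of $\nu_{N_{RL}}$ under $\sigma/L$ converges to the atomless measure $\mu_R$. The same holds jointly for two values of $R$.

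It remains to compare $\widetilde T$ with $T$. With probability $1-O(r\rho)$, every jump up to time $RL$ is followed by $r$ new times. On this event, $d_{\widetilde T}(t,\sigma(X_t))\le r$ for every blocked $t$. Let
$$e_t=\max_{s,s'\le t}|d_T(X_s,X_{s'})-d_{\widetilde T}(s,s')|.$$
Then $e_t=e_{t-1}$ if $t$ is new, and $e_t\le e_{t-1}+r$ if $t$ is blocked. By Lemma 4(b) there are $O(\varepsilon L)$ blocked times, so $e_{RL}=o(L)$. ∎

## 5. Later branches are short

Call a jump $t$ a *barrier* if the walk avoids $A_t\setminus A_{t-r}$ during $(t,t+r]$. The next lemma holds on any graph and for any $r\ge1$.

**Lemma 7.** *Let $I=(s,s']$ contain at most $w$ times, and let $b,h$ be positive integers. Suppose that events $E_t\in\mathcal F_t$ satisfy*
$$\mathbb P(X_t=y,\,E_t\mid\mathcal F_{t-r})\le q\qquad(t\in I,\ y\in A_{t-r}).$$
*Then the probability that all three of the following hold is at most $(w/b)(wbq)^h$:*

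- *$E_t$ holds at every jump $t\in I$;*
- *every $b$ consecutive times in $I$ contain a barrier;*
- *some $v\in A_{s'}$ has $d_T(v,A_s)>hb$.*

*Proof.* Call the edge from a parent $y$ to its child $z$ *short* if $\sigma(z)-\sigma(y)\le r$, and *long* otherwise. Recall that $X_{\sigma(z)-1}=y$.

No barrier $t$ satisfies $\sigma(y)\le t<\sigma(z)$ for a short edge. Otherwise $y\in A_t\setminus A_{t-r}$ would be visited at time $\sigma(z)-1\in[t,t+r)$, which the definition of a barrier forbids.

If the third condition holds, there is a path directed away from the root with more than $hb$ vertices, all discovered in $I$. By the second condition, each run of short edges in it spans fewer than $b$ times. So the path has at least $h$ long edges.

Let $(y_i,z_i)$ be the first $h$ long edges, and put $s_i=\sigma(y_i)$ and $t_i=\sigma(z_i)-1$. Then $t_i$ is a jump, $E_{t_i}$ holds, and
$$X_{t_i}=X_{s_i},\qquad s_i\le t_i-r,\qquad t_i<s_{i+1}\le t_i+b .$$
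There are at most $w^{h+1}b^{h-1}$ choices of these times. Conditioning successively on $\mathcal F_{t_i-r}$ shows that each choice has probability at most $q^h$. ∎

**Proposition 8.** *For every $\eta>0$,*
$$\lim_{R\to\infty}\limsup_n\ \mathbb P\big(\max_vd_T(v,A_{RL})>\eta L\big)=0 .$$

*Proof.* **Up to time $m_*$.** Let $m=xL\le m_*$ with $x$ large, and write $\beta=\beta(m)$. We apply Lemma 7 to $O(x^{1/2})$ intervals partitioning $(m,2m]$, with
$$w=mx^{-1/2},\quad b=x^{1/8}/\beta,\quad h=4k+8,$$
$$E_t=\mathcal G_{t-r}\cap\{Z_{t-1}(X_{t-1})\le x^{1/(8k)}(1+u_m)\}.$$
By (2.1) and Lemma 4(a), we may take $q=Cx^{1/8}\beta/m$. Then $wbq\le Cx^{-1/4}$. Since $m/b\le m\beta\le Cx^{k+1}$, the bounds from Lemma 7 sum to at most $C/x$.

By (3.2) with $j=8k(k+2)$ and Markov's inequality, $E_t$ fails at some jump in $(m,2m]$ with probability at most $Cm\beta x^{-k-2}\le C/x$.

We next produce barriers. For $m\le s\le3m$, a jump occurs at time $s+r$ if all options for that step lie in $A_s$. By Lemma 4(a),
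$$\mathbb P(J_{s+r}=1\mid\mathcal F_s)\ge\tfrac12d^{-k}\langle Z_s^k\mathbf 1_{V\setminus A_s}\rangle\ge c\beta .$$
For the last inequality, note that
$$\langle Z_s\mathbf 1_{V\setminus A_s}\rangle=n^{-1}\sum_{y\in A_s}(d-Z_s(y))\ge u_m/2,$$
and use both $Z_s^k\ge Z_s$ and Jensen's inequality.

Call a jump *clean* if the next $r$ times are new. A jump is clean with conditional probability at least $1/2$, and a clean jump is a barrier. Any $r$ consecutive times contain at most one clean jump, so the probabilities add. Thus, for $m\le s\le2m$, given $\mathcal F_s$, the interval $[s+r,s+2r)$ contains a clean jump with probability at least $cr\beta$.

This event belongs to $\mathcal F_{s+3r}$, and $r\beta\le Cr\rho\to0$. An interval of length $b/2$ therefore has no barrier with probability at most $\exp(-cx^{1/8})$, up to a negligible term. A union bound over $O(m/b)$ such intervals verifies the barrier condition of Lemma 7, except with probability $C/x$.

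We conclude that, with probability at least $1-C/x$,
$$\max_{v\in A_{2m}}d_T(v,A_m)\le Cx^{1/2}b\le Cx^{-3/8}L,$$
where the last step uses (2.2). Sum over $x=2^iR$. With probability at least $1-C/R$, every vertex of $A_{m_*}$ is within $CR^{-3/8}L$ of $A_{RL}$.

**After time $m_*$.** By Lemma 4(b), w.o.p.
$$\rho/2\le P(x,A_{m_*})\le2\rho\quad\text{for all }x\in V.\tag{5.1}$$
Every time $t\ge m_*+r$ is then a jump with conditional probability at least $(\rho/2)^k$. By (2.1), a jump is a barrier with conditional probability at least $1-kr^2/d\ge1/2$. So w.o.p. every $b=\ell^{6k+4}$ consecutive times in $(m_*,n^2]$ contain a barrier.

By (2.1), Lemma 7 applies with $E_t$ the sure event and
$$q=\min\{k/d,\ 2k^\tau/n\}.$$
Take $w=1/(4bq)$ and $h=\ell^2$, so that the resulting probabilities are negligible. Suppose that the cover time is at most $t_c\le n^2$ with high probability. Then with high probability
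$$\max_vd_T(v,A_{m_*})\le(t_c/w+1)hb\le\ell^{O(1)}(1+qt_c).\tag{5.2}$$
It remains to find $t_c$ for which this is $o(L)$.

Under the uniform rule, the walk follows its first options until it discovers a vertex. It makes a discovery whenever the first option is unvisited. The wait for the next discovery is therefore stochastically at most the SRW hitting time of the unvisited set. Hence the mean cover time is at most $\sum_{j=1}^n2\tau n/j$, and we may take $t_c=n\ell^3$. Under the hypothesis of Theorem 2 for this rule, (5.2) is then at most $\ell^{O(1)}n/d=o(L)$.

Under either rule, (5.1) gives
$$\mathbb P(X_{t+1}=y\mid\mathcal F_t)\ge(\rho/2)^{k-1}P(X_t,y)\qquad(t\ge m_*,\ y\notin A_{m_*}).$$
Indeed, it suffices that the first option is $y$ and the others lie in $A_{m_*}$. As in Lemma 4(a), SRW reaches such a $y$ in exactly $2t_{\rm mix}$ steps, avoiding $A_{m_*}$ after time $0$, with probability at least $(\frac12-8\rho t_{\rm mix})/n$. The choice walk therefore does so with probability at least $\ell^{-14kt_{\rm mix}}/n$. A union bound over $y$ lets us take $t_c=n\ell^{14kt_{\rm mix}+3}$.

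Under the hypothesis of Theorem 2 for the maximal rule, (5.2) is again $o(L)$, using $q\le k/d$. In Theorem 1 we have
$$t_{\rm mix}\le\tau\le1+\frac{2\log n}{K\log\log n}.$$
Thus $q\le n^{-1+o(1)}$ and $qt_c\le n^{28k/K+o(1)}\le n^{1/4}$, whereas $L\ge\sqrt n$. In all cases $t_c\le n^2$. ∎

## 6. Mass is conserved

In this section we assume the hypothesis of Theorem 1. On the complete graph, subtree masses form an exact urn martingale. Here we show that their drift is summably small.

**Lemma 9.** *Fix $R\ge1$ and $R'\ge 8R$. Let $S$ be adapted, and suppose that each vertex discovered after time $RL$ lies in $S$ exactly when its parent does. Then $\pi_t=\nu_{N_t}(S)$ satisfies*
$$\mathbb E\sup_{t\ge R'L}|\pi_t-\pi_{R'L}|\le C(R')^{-1/2}+o(1).$$

*Proof.* We split time into windows $I=(m,m+w]$ with $w\le N_m$. For a given window, put
$$c_t=\mathbf 1_S(X_t)-\pi_m,\qquad D=\sum_{t\in I,\ t\text{ new}}c_t.$$
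Throughout the window, $|\pi_t-\pi_m|\le Cw/N_m$. Also
$$\pi_{m+w}-\pi_m=\sum_{N_m<j\le N_{m+w}}\frac{\gamma(j)-\gamma(j-1)}{\gamma(N_{m+w})}\big(\mathbf 1_S(v_j)-\pi_m\big).$$
The function $\gamma$ is a polynomial of degree at most $k$ with nonnegative coefficients. So each weight in this sum is $\gamma'(N_m)/\gamma(N_m)+O(w/N_m^2)$, and
$$|\pi_{m+w}-\pi_m|\le k|D|/N_m+C(w/N_m)^2.\tag{6.1}$$

**Windows with $R'L\le m\le m_*$.** Take $\delta=(m/L)^{-1/2}$, $w=\delta m$ and $\beta=\beta(m)$. By (2.2), $\beta w\ge\delta^{-2}$.

Call $t$ a *change* if $\mathbf 1_S(X_t)\ne\mathbf 1_S(X_{t-1})$, and let $\chi_t$ be the probability of this. A change after time $RL$ must be blocked. If it is not a jump, there must be another change in $(t-r,t)$. Hence
$$\chi_t\le C\beta(t)+\rho\sum_{t-r<s<t}\chi_s\qquad(RL<t\le4m_*).$$
Since $r\rho\le1/2$, induction gives $\chi_t\le2C\beta(t)+2^{-(t-RL)/r}$. So $\chi_t=O(\beta(t))$ for $2RL\le t\le4m_*$.

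Let $\xi_t=J_t(c_t-c_{t-r})$. Then $\xi_t=c_t-c_{t-1}$, unless $t$ is blocked and there is a change in $(t-r,t)$. For $t\in I$ this exception has probability $O(r\rho\beta)=O(\varepsilon\beta)$. Telescoping gives
$$\mathbb E\Big|\sum_{t\in I}\xi_t\Big|\le1+C\varepsilon\beta w .$$
Put $\bar\xi_t=\mathbb E[\xi_t\mid\mathcal F_{t-r}]$. Apply (3.1) to $S$ and to $V$, and use $\beta(N_{t-r})=(1+O(\delta+\varepsilon))\beta$ and $\pi_{t-r}=\pi_m+O(\delta)$. This gives
$$\mathbb E|\bar\xi_t+\beta c_{t-r}|\le C(\delta+\varepsilon)\beta .$$

The variables $\xi_t-\bar\xi_t$ are orthogonal at lags of at least $r$. At smaller nonzero lags their covariances are $O(\rho\beta)$, because $\mathbb E[|\xi_t-\bar\xi_t|\mid\mathcal F_{t-1}]\le2\rho$ and $\mathbb E|\xi_s-\bar\xi_s|\le C\beta$. Their sum over $I$ thus has variance $O(\beta w)$. Combining the three estimates,
$$\beta\,\mathbb E\Big|\sum_{t\in I}c_{t-r}\Big|\le1+C\sqrt{\beta w}+C(\delta+\varepsilon)\beta w\le C(\delta+\varepsilon)\beta w .$$

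The sum on the left differs from $D$ by at most $2r$ plus the number of blocked times in $I$. Therefore $\mathbb E|D|\le C(\delta+\varepsilon)w$, and (6.1) has mean at most $C\delta(\delta+\varepsilon)$. Each doubling of time uses $O(1/\delta)$ windows. All these windows together contribute at most $C(R')^{-1/2}+C\varepsilon\log n$.

**Windows with $m_*<m\le n\ell$.** Take $\delta=\rho^{k+2}$ and $w=\delta n$.

Let $\varphi_j(y)=n\,\mathbb P(X_{s+j}=y\mid\mathcal F_s)$. By (2.1), $\varphi_{j+1}\le kP\varphi_j$, so $\|\varphi_{j+1}\|_2\le k+k\lambda\|\varphi_j\|_2$. Since $\|\varphi_0\|_2=\sqrt n$ and $(k\lambda)^\tau\le\lambda^{\tau/2}\le1/n$, we get $\|\varphi_\tau\|_2\le C$.

Let $B$ be adapted and $t\ge\tau$. Condition on $\mathcal F_{t-\tau}$, and apply Cauchy–Schwarz and the definition of $\lambda$ to the indicator of $B\cap A_{t-\tau}$. At most $\tau$ further vertices are found by time $t$, so
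$$\mathbb E\big|P(X_t,B\cap A_t)-|B\cap A_t|/n\big|\le C\lambda+2\tau/d\le\delta^2 .\tag{6.2}$$

Let $Q_t(S)=\mathbb P(t+1\text{ is blocked},\,X_{t+1}\in S\mid\mathcal F_t)$. We claim that
$$\mathbb E|Q_t(S)-\Lambda_t(S)|\le C\delta,\tag{6.3}$$
and likewise with $V$ in place of $S$.

To prove this, split $v_1,\dots,v_n$ into consecutive groups of size $\delta n$. Split each group according to membership of $S$, and intersect with $A_t$. Together with $V\setminus A_t$, this gives $O(1/\delta)$ classes. By (6.2), the law of the class of an option is within $C\delta$, in expected total variation, of the law of the class of a uniform vertex.

The classes of the $k$ options determine whether the step is blocked and lands in $S$, unless two visited options lie in one group. For uniform options that exception has probability $O(\delta)$. Finally, for uniform options the probability of a blocked step into $S$ is $\Lambda_t(S)+O(1/d)$. This holds because $\beta(j)-(j/n)^k$ is increasing and $O(1/d)$ on $[0,n]$. This proves (6.3).

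Now put $\beta=\beta(N_m)\ge c\rho^k$. Throughout the window, $\Lambda_t(V)=\beta+O(\delta)$ and $\Lambda_t(S)=\beta\pi_m+O(\delta)$. With errors measured in $L^1$,
$$\mathbb E[c_{t+1}\mathbf 1_{t+1\text{ new}}\mid\mathcal F_t]=(1-Q_t(V))c_t=(1-\beta)c_t+O(\delta),$$
$$\mathbb E[c_{t+1}\mathbf 1_{t+1\text{ blocked}}\mid\mathcal F_t]=Q_t(S)-\pi_mQ_t(V)=O(\delta).$$
Let $\Sigma=\sum_{t\in I}c_t$. The martingale errors are $O(\sqrt w)=O(\delta w)$. Summing the two displays over the window gives, in $L^1$,
$$D=(1-\beta)\Sigma+O(\delta w),\qquad \Sigma-D=O(\delta w).$$
So $\mathbb E|\beta\Sigma|\le C\delta w$ and $\mathbb E|D|\le C\rho^{-k}\delta w$. Thus (6.1) has mean at most $C\delta^2\rho^{-k-1}$. There are $O(\ell/\delta)$ such windows, and together they contribute $O(\ell\rho)=o(1)$.

**After time $n\ell$.** Time $t+1$ is new with conditional probability at least $1-p_t$. By (6.2) with $B=V$,
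$$n\ge(n\ell-\tau)\big(1-\mathbb EN_{n\ell}/n-\delta^2\big).$$
So $\mathbb E[1-N_{n\ell}/n]\to0$. After time $n\ell$, the value of $\pi_t$ changes by at most $1-\gamma(N_{n\ell})/\gamma(n)\le k(1-N_{n\ell}/n)$.

Adding the three contributions and the largest oscillation within a window proves the lemma. ∎

**Proposition 10.** *For every $\eta>0$,*
$$\lim_{R'\to\infty}\limsup_n\ \mathbb P\Big(\max_{j\ge N_{R'L}}d_P(\nu_j,\nu_{N_{R'L}})>\eta\Big)=0 .$$

*Proof.* Fix $\zeta>0$. By Proposition 8, choose $R$ so that, for large $n$, all vertices lie within $\zeta L$ of $A_{RL}$ with probability at least $1-\zeta$.

Cut $[0,RL]$ into intervals, starting a new one at each jump and at each multiple of $\zeta L$. Let $S_i$ consist of the vertices whose last ancestor in $A_{RL}$ (possibly the vertex itself) was discovered in the $i$th interval. Each $S_i$ satisfies the hypothesis of Lemma 9.

By (3.2), there is a constant $M$ such that there are at most $M$ intervals with probability at least $1-\zeta$. Each interval is a path in $\widetilde T$. By the proof of Proposition 6, all the $S_i$ have diameter at most $4\zeta L$ with probability at least $1-\zeta-o(1)$.

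On these events,
$$d_P(\nu_j,\nu_{N_{R'L}})\le4\zeta+\sum_{i\le M}|\nu_j(S_i)-\nu_{N_{R'L}}(S_i)| .$$
Apply Lemma 9, let $R'\to\infty$, and then let $\zeta\to0$. ∎

## 7. Proofs of Theorems 1 and 2

By Propositions 6 and 8, the increasing compact subtrees $[0,R]$ are Cauchy in probability for the Hausdorff distance. By monotonicity they converge almost surely, so $\mathcal T(f)$ is compact. The same two propositions, with $n\to\infty$ and then $R\to\infty$, give rooted Gromov–Hausdorff convergence of $T/L$ to $\mathcal T(f)$. This proves Theorem 2.

In the setting of Theorem 1, Propositions 6 and 10 show that $(\mu_R)$ is Cauchy in probability, so $\mu$ exists. The same order of limits gives rooted GHP convergence of $(T/L,\nu_n)$.

Prokhorov balls are convex. We may therefore replace $\nu_n$ by any mixture of the $\nu_j$ that, for each fixed $R$, gives weight $o(1)$ to the indices $j\le RL$. The uniform measure is such a mixture. Indeed, the increments $w_j=\gamma(j)-\gamma(j-1)$ are nondecreasing, and with $w_{n+1}^{-1}=0$ the uniform measure equals
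$$\sum_{j=1}^n\frac{\gamma(j)}n\big(w_j^{-1}-w_{j+1}^{-1}\big)\nu_j .$$
The terms with $j\le RL$ are supported on $RL$ vertices, so their total weight is at most $RL/n$. The hitting measure is within $O(1/d)$ of $\nu_n$ in total variation. This proves parts (1)–(3).

To distinguish the limits, we compute the mean height of a $\mu$-random point. Let $\mathcal D_y$ be the subtree above $y\in(0,\infty)$, and let $Y$ be the first cut point after $y$. Given the cut points, $\mu_R(\mathcal D_y)$ has constant mean for $R\ge Y$, because stick $i+1$ is attached according to $\mu_{y_i}$. This mean is $1-g(y)/g(Y)$.

The boundary of $\mathcal D_y$ is $\{y\}$, which is almost surely $\mu$-null for almost every $y$. So the mean height is
$$\int_0^\infty\mathbb E\,\mu(\mathcal D_y)\,dy=\int_0^\infty\frac{g'(s)}{g(s)^2}\int_0^sg(y)\exp\Big(-\int_y^sf\Big)\,dy\,ds .$$
For $g(x)=x$ this is finite and strictly decreasing in $f$. For $g=f$, integration by parts turns it into $\int_0^\infty\exp(-\int_0^sf)\,ds$, which has the same two properties.

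The polynomial $f_\alpha=\sum_ja_j\alpha^{j-k}x^j$ decreases strictly to $x^k$ as $\alpha\uparrow\infty$. Hence the limit laws are distinct. For $\alpha=0$, part (3) shows that $n^{-k/(k+1)}T$ tends to a point. The last assertion of Theorem 1 follows by passing to subsequences. ∎

## 8. The hypercube: proof of Theorem 3

Now $n=2^d$ and the rule is uniform. Define jumps and barriers using $r=d^2$, and fix a small $\eta>0$. For a given vertex $y$, let $\Delta_t$ be the Hamming distance from $X_t$ to $y$.

**Step 1: local escape.** Let $\theta=2k/\sqrt d$. By (2.1), when $\Delta_t\le\sqrt d$ the distance decreases with probability at most $k/\sqrt d$. Hence, in all cases,
$$\mathbb E[\theta^{\Delta_{t+1}}\mid\mathcal F_t]\le\tfrac34\theta^{\Delta_t}+\theta^{\sqrt d-1}.$$
Iterating and summing shows that, for fixed $i<j$ and on the event $\Delta_t\ge j$,
$$\mathbb E\big[\#\{s\in(t,t+r]:\Delta_s\le i\}\mid\mathcal F_t\big]=O(d^{-(j-i)/2}).\tag{8.1}$$
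The same bound holds for SRW.

Suppose that $\Delta_t\le8$. With probability $1-O(d^{-1/2})$, the walk moves straight out to distance $9$ and does not return to distance $8$ within $r$ steps. So the probability that more than $9(j+1)$ of $r+1$ given consecutive times have $\Delta\le8$ is at most $(Cd^{-1/2})^j$. Consequently, w.o.p., for all $t\le n^2$ and all $y$,
$$\#\{s\in[t-r,t]:\Delta_s\le8\}\le d/\sqrt{\log d}.\tag{8.2}$$

**Step 2: anti-concentration.** Suppose that all transition probabilities are at most $\kappa/d$, and put $d'=\lfloor d/\kappa\rfloor$. From the value $j$, the distance $\Delta$ then decreases with probability at most $j/d'$. So $\Delta$ can be coupled to stay above the Hamming weight of SRW on $\{0,1\}^{d'}$, started from weight $0$ or $1$ according to parity. After $r$ steps that SRW is at the origin with probability at most
$$2^{1-d'}+(1-2/d')^r\le6n^{-1/\kappa}.$$
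By (2.1) we may always take $\kappa=k$. We may take $\kappa=1+\eta$ for as long as the events $E_t=\{\max_xZ_{t-1}(x)\le\eta d/k\}$ hold. Thus
$$\mathbb P(X_t=y\mid\mathcal F_{t-r})\le6n^{-1/k},\qquad\mathbb P(X_t=y,\,E_t\mid\mathcal F_{t-r})\le6n^{\eta-1}.\tag{8.3}$$

W.o.p. $E_t$ holds for all $t\le n^{1-2\eta}$. Indeed, by (8.2), a first failure requires at least $c\sqrt{\log d}$ visits to some $\Gamma(x)$, at times $t_i\ge r$ that are at least $r$ apart and satisfy $E_{t_i}$. Here $c=c(k,\eta)>0$. By (8.3), this has probability at most $n(6dn^{-\eta})^{c\sqrt{\log d}}$.

**Step 3: discovery speed.** Let $\tau_0=\lceil d\log d\rceil$. The Fourier expansion of $P$ gives $P^l(x,y)=(2+o(1))/n$ whenever $l\ge\tau_0$ has the correct parity. We compare with SRW hitting times as in Section 5. The mean time to discover $m$ vertices is at most
$$C\tau_0\sum_{j<m}\frac n{n-j}=O(md^2\log d).$$
Apply Markov's inequality for each power of two $m\le n$. With high probability the cover time is at most $nd^4$, and
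$$N_t\ge t/(2d^4)\qquad(t\le nd^4).\tag{8.4}$$

**Step 4: barriers.** We claim that w.o.p., for all $s\le n^2/2$ with $N_s\ge2r$,
$$\mathbb P\big((s,s+r]\text{ contains a barrier}\mid\mathcal F_s\big)\ge n^{-1-o(1)}N_s .\tag{8.5}$$

Put $x=X_s$ and $B=A_s\setminus A_{s-r}$. Choose $l\in\{2\tau_0,2\tau_0+1\}$ so that at least half of the vertices $y\in A_{s-r}$ have $P^l(x,y)>0$. For such a $y$, let $Y$ be the SRW bridge of length $l$ from $x$ to $y$.

In any splitting of $l$ into two parts, one part is at least $\tau_0$. So, by (8.1), the expected number of pairs $1\le i<j\le l$ with $Y_i=Y_j$ is at most
$$Cl\sum_{a=1}^l\big(P^a(x,x)+P^a(x,y)\big)=O(\sqrt d\log d).$$
By (8.1) and (8.2), the expected number of visits to $B$ after time $0$ is at most
$$C\sum_{a=1}^l\big(P^a(x,B)+P^a(y,B)\big)\le C(d\cdot d^{-1/2}+rd^{-9/2})=O(\sqrt d).$$
Apply Markov's inequality and sum over $y$. With probability at least $cN_s/n$, SRW from $x$ is in $A_{s-r}$ after $l$ steps, having made at most $C\sqrt d\log d$ steps into $B$ or into its own past.

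Stop each such path at its first visit to $A_{s-r}$ after time $0$. The choice walk takes a prescribed step with probability at least $1/d$ if the target is unvisited, and at least $d^{-k}$ in any case. So it follows each stopped path with at least $d^{-O(\sqrt d\log d)}=n^{-o(1)}$ times the SRW probability. A jump therefore occurs in $(s,s+r]$ with probability at least $n^{-1-o(1)}N_s$.

At the first such jump $t$, put $B'=A_t\setminus A_{t-r}$, and note that $X_t\notin B'$. By (8.2), a uniform geodesic of length $8$ from $X_t$ meets $B'$ with probability at most $1/\sqrt{\log d}$. It ends within distance $5$ of $B'$ with probability $O(rd^5/d^8)$. So some geodesic does neither.

The walk follows that geodesic with probability at least $d^{-8k}$. By (8.1), it then avoids $B'$ for $r$ steps with probability $1-O(rd^{-3})$. This proves (8.5).

**Step 5: conclusion.** Let $\sqrt n\le m\le nd^4$ and $b=n^{1+\eta}/m$. On the event (8.4), estimate (8.5) shows that, outside a negligible event, every $b$ consecutive times in $(m,2m]$ contain a barrier.

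Apply Lemma 7 with $h=d^2$, with $q$ taken from (8.3), and with $w=1/(4bq)$. Outside a further negligible event,
$$\max_{v\in A_{2m}}d_T(v,A_m)\le Cd^2(b+mqb^2).$$

- If $2m\le n^{1-2\eta}$, take $q=6n^{\eta-1}$. The bound is $n^{1/2+3\eta+o(1)}$.
- Otherwise take $q=6n^{-1/k}$, with the sure event in place of $E_t$. The bound is $n^{1-1/k+4\eta+o(1)}$.

In both cases $w\to\infty$ if $\eta$ is small. The tree at time $\sqrt n$ has height at most $\sqrt n$. Summing over the $O(d)$ dyadic values of $m$ and letting $\eta\downarrow0$ gives the upper bound.

For the lower bound, take $m=n^{1/2-\eta}$. By Step 2, a jump occurs by time $m$ with probability at most $6m^2n^{\eta-1}+o(1)=o(1)$. If there is no jump, all edges created by time $m$ are short. The last vertex discovered by then has depth at least $(N_m-1)/r$. By (8.4) this is $n^{1/2-\eta-o(1)}$. ∎
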